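# Ergodic Dynamics of the 2D Random-Phase Sine-Gordon Model at All Temperatures: No Plateau for Vortex-Glass Arrays and Disordered-Substrate Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equilibrium dynamics of the lattice random-phase sine-Gordon model is analyzed without approximation, for every temperature $T>0$ and every coupling, including the limit of a discrete surface on a disordered substrate. The connected autocorrelation of any local function of the height differences is proved to decay to zero uniformly in the system size. The response therefore reaches the full static susceptibility, and the mean square displacement $q(t)$ grows without bound in the thermodynamic limit. The finite plateau and the non-ergodic regime of the self-consistent Hartree approximation do not occur at any temperature. The proof shows that coexisting pure states would have to be ordered in height, and that the statistical tilt symmetry reduces an ordered family to a single state.

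---

The $2D$ sine-Gordon model with random phases [1] describes a planar array of flux lines pinned by point defects [2], and also a crystal surface on a disordered substrate [3]. On an $L\times L$ periodic square lattice its Hamiltonian is

$$H=\frac{\kappa}{2}\sum_{\langle xy\rangle}(h_x-h_y)^2-g\sum_x\cos 2\pi(h_x-d_x).\tag{1}$$

The offsets $d_x$ are independent and uniform modulo 1. We allow any $T>0$ and any $0\le g\le\infty$, where $g=\infty$ is the surface model with $h_x\in\mathbb Z+d_x$. With $K=\kappa/T$, the Gibbs measure is

$$\mu_L(dh)=\frac1{Z(d)}\exp\Big[-\frac K2\sum_{\langle xy\rangle}(h_x-h_y)^2\Big]\prod_x\lambda(dh_x-d_x).\tag{2}$$

Here $\lambda(ds)=e^{(g/T)\cos2\pi s}ds$, or counting measure on $\mathbb Z$ if $g=\infty$. In (2), configurations that differ by a common integer are identified.

For finite $g$ the heights obey the Langevin equation $\dot h_x=-T^{-1}\partial H/\partial h_x+\zeta_x$, with white noise of strength 2. For $g=\infty$ each height is resampled at unit rate from its conditional law. The system starts in equilibrium. Brackets, Var and Cov refer to thermal averages, and $\mathbb E$ averages over the disorder and any other randomness. We study

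$$q_L(t)=\tfrac12\mathbb E\big\langle[h_0(t)-h_0(0)]^2\big\rangle,\qquad C_L(F,t)=\mathbb E\big[\langle F(t)F(0)\rangle-\langle F\rangle^2\big].\tag{3}$$

Cule and Shapir [4] treated this dynamics in the Hartree approximation and found broken ergodicity below $T_c=\kappa/\pi$. Up to a time $t^*$ that diverges with $L$, a mode of wave vector $p$ explores only the variance $1/(Kp^2+\mu^*)$, with $\mu^*>0$. As a result $q(t)$ levels off at a finite $q^*$. The remaining fluctuations require transitions between pure states and obey a modified fluctuation-dissipation theorem (FDT). This is the dynamical counterpart of variational replica-symmetry breaking [5].

Renormalization group calculations predict instead a temperature-dependent dynamic exponent [3,6] and a super-rough phase [7,8]. They are not rigorous. Simulations by Schehr and Rieger [9] agree with them near $T_c$, but at $T=0.15\,T_c$ the autocorrelation showed an inflection that might signal a plateau, and the question was left open. The closest rigorous results known to us are static: fluctuation bounds at high temperature [10], uniqueness for disordered gradient models with convex interactions [11], and the absence of replica-symmetry breaking in the random-field Ising model [12].

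Here we settle the question of the plateau. Call $F$ a *local observable* if it is a bounded continuous function of finitely many height differences, or a finite sum $(j,h)=\sum_xj_xh_x$ with $\sum_xj_x=0$. We prove that for all $T>0$, all $g$ and every local observable,

$$\lim_{t\to\infty}\ \sup_L\ C_L(F,t)=0.\tag{4}$$

The supremum is over all lattices large enough to contain $F$. It follows that, as $L$ and $t$ tend to infinity in any order,

$$\tfrac12\mathbb E\big\langle(j,h(t)-h(0))^2\big\rangle\to\frac{(j,Gj)}K,\qquad (j,Gj)=\int_{[-\pi,\pi]^2}\frac{d^2p}{(2\pi)^2}\,\frac{|\hat j(p)|^2}{4-2\cos p_1-2\cos p_2},\tag{5}$$

and

$$q_L(t)\to\infty.\tag{6}$$

The proof combines two ideas. Sheffield [13] used cluster swapping and the Burton–Keane argument [14] to compare Gibbs states of surfaces without disorder through their height offsets. In spin glasses, stochastic stability [15] is known to exclude finite-dimensional families of pure states [16]. We adapt the first idea to (2), and obtain the stability from the statistical tilt symmetry [17].

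We begin with three elementary facts. Let $\Delta$ be the lattice Laplacian and $f_z=-\Delta h_z$. Let $\Lambda_R(z)$ be the square of radius $R$ about $z$, and $\Lambda_R=\Lambda_R(0)$.

First, fix the heights outside a finite set $B$. The weight of those inside is a Gaussian centered at the harmonic extension $\bar h$, times the periodic factors $\lambda$. Hence:

**(G)** *Conditionally on the outside, $h-\bar h$ has Gaussian tails in $B$, with constants independent of $L$, $d$ and $\bar h$.*

A term linear in $h$ added to the energy only moves $\bar h$. Taking $B=\{z\}$ shows that $f_z$ has uniform Gaussian tails, and that its conditional mean is bounded by a constant $C_0$.

Second, $\mathbb E\langle(h_x-h_y)^2\rangle$ is bounded uniformly in $L$ for neighbors $x,y$. Indeed, restricting to $0\le h_x<1$ gives $Z\ge e^{-CL^2}$. Dropping the bonds outside a spanning tree bounds the partition function with stiffness $K/2$ by $e^{CL^2}$. Jensen's inequality then gives $\langle\sum(h_x-h_y)^2\rangle\le C'L^2$.

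Third, if $\mu_L$ is reweighted by $e^{K(u,f)}$, then $h-u$ has the Gibbs law for the offsets $d-u$. Completing the square gives

$$\ln\langle e^{K(u,f)}\rangle=\tfrac K2(u,-\Delta u)+\ln Z(d-u)-\ln Z(d).\tag{7}$$

Since $d-u$ has the same law as $d$, the last two terms cancel on average. The second order in $u$ yields the known identity [17]

$$\mathbb E\,\mathrm{Var}(j,h)=(j,G_Lj)/K,\tag{8}$$

where $G_L$ is the Green function of the torus.

By the second fact, the law of the pair $(d,\mu_L)$ is tight. Let $(d,\Gamma)$ be any subsequential limit, as in the construction of Aizenman and Wehr [18]. It has four properties.

(a) Its law is translation invariant.

(b) $\Gamma$ is almost surely a Gibbs measure for $d$, because the conditional laws in (G) depend continuously on their data.

(c) For finitely supported $u$, let $\Gamma^u\propto e^{K(u,f)}\Gamma$. Then $d-u$, together with the law of $h-u$ under $\Gamma^u$, is distributed as $(d,\Gamma)$. The uniform tails of $f$ allow this to pass to the limit.

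(d) $\mathbb E\,\mathrm{Var}_\Gamma(j,h)\le(j,Gj)/K$, by (8) and Fatou's lemma.

Conditioning on the tail $\sigma$-field $\mathcal T$ decomposes $\Gamma$ into pure, that is tail-trivial, Gibbs states $\mu^\alpha$ [19]. We shall show that they all give the same law to the height differences.

To compare pure states, take two independent replicas $h,h'$ from $\Gamma$ and set $N=h'-h$. Attach an independent uniform variable $U_e\in(0,1)$ to each bond. For an integer $k$ and a bond $e=xy$, put $a=N_x-k$ and $b=N_y-k$. Call $e$ *$k$-open* if $ab>0$ and $U_e>e^{-Kab}$.

The $k$-open bonds divide the sites with $N\ne k$ into *upper* $k$-clusters, where $N>k$, and *lower* $k$-clusters, where $N<k$. Upper clusters grow as $k$ decreases, and lower clusters grow as $k$ increases.

The field $N$ is defined only up to an integer. Summing over $k$ is therefore the same as fixing $k=0$ and summing over the integer shifts of $h'$. We denote the resulting $\sigma$-finite measure by $\tilde P$.

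Apart from a factor that depends only on $h+h'$, the weight of a bond is

$$e^{-K(|a|+|b|)^2/4}\ \ \text{if closed},\qquad \mathbf 1_{ab>0}\big[e^{-K(a-b)^2/4}-e^{-K(a+b)^2/4}\big]\ \ \text{if open}.\tag{9}$$

The *swap* $(h,h')\to(h'-k,h+k)$ on one $k$-cluster reverses the sign of $N-k$ there. It preserves $h+h'$, the weights (9) and the product of the factors $\lambda$. It thus preserves the joint law of the heights and the $k$-open bonds. This holds for any cluster on the torus, and for finite clusters in any pair of infinite-volume Gibbs states.

The number of levels $k$ at which $e$ has an upper endpoint but is not open is at most

$$Y_e=|N_x-N_y|+1+\sqrt{K^{-1}\ln(1/U_e)}.\tag{10}$$

This variable has a second moment bounded uniformly in $L$. Our first claim is:

**(A)** *Almost surely, each level $k$ has at most one infinite upper cluster.*

Let $I$ be the number of infinite upper 0-clusters. By (b), raising $h'$ by an integer on a square $B$ is a nonsingular transformation of $\tilde P$. If the integer is large, it opens all bonds of $B$ and joins all upper clusters that meet $B$. Bonds not touching $B$ are unaffected.

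Suppose that $I\ge3$ on a set of positive measure. Then with positive probability some square $B$ is a *trifurcation* at some level: its bonds are open in an upper cluster, and removing it leaves at least three infinite pieces. Place disjoint translates of $B$ inside $\Lambda_{n-1}$. By (a), the expected number of trifurcations among them, summed over levels, is at least $cn^2$.

At a fixed level, divide the upper sites of the ring $\partial\Lambda_n$ into arcs connected by open bonds of the ring. Contract the arcs and the trifurcations to points, and in each cluster take a minimal tree joining its arcs. Each trifurcation has degree at least three in its tree, and each leaf is an arc. So there are no more trifurcations than arcs [14]. When there are several arcs, each ends at a closed bond of the ring. The total over all levels is thus at most $2\sum_{e\subset\partial\Lambda_n}Y_e$, whose mean is $O(n)$. This contradiction gives $I\le2$.

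The case $I=2$ needs care, because $\tilde P$ has infinite mass. The unit translation $\sigma$ in the direction $e_1$ acts on $\tilde P$ as a skew product, with the integrable cocycle $\lfloor N_{e_1}\rfloor-\lfloor N_0\rfloor$. By (d), $\mathbb E\langle(N_{ne_1}-N_0)^2\rangle\le2n/K$. The cocycle therefore has mean zero in almost every ergodic component. Atkinson's theorem [20] states that such a skew product is conservative.

Hopf's ratio theorem [21] then applies. For integrable $\Phi$ and $\Psi>0$, the ratio $\sum_{i<n}\Phi\circ\sigma^i\big/\sum_{i<n}\Psi\circ\sigma^i$ has a divergent denominator. It converges almost everywhere to the conditional expectation of $\Phi/\Psi$, under $\Psi\tilde P$, given the invariant sets.

Take $\Psi=2^{-|\lfloor N_0\rfloor|}$ and let local functions $\Phi$ approach $I\Psi$ in $L^1$. Since $I$ is invariant, it is an almost everywhere limit of these conditional expectations. None of them is affected by a change of finitely many heights. Raising $h'$ on a square therefore leaves $I$ unchanged almost everywhere. But a suitable raising turns $I=2$ into $I=1$. Hence $I\le 1$, which proves (A).

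Swapping on the torus turns (A) into a statement about both signs:

**(B)** *Almost surely, no level has both an infinite upper and an infinite lower cluster.*

For $r<R<L/2$, let $A_{r,R}$ count the levels at which an upper and a lower cluster both join $\Lambda_r$ to $\partial\Lambda_R$. Let $A'_{r,R}$ count those at which two upper clusters do so and are not connected within $\Lambda_R$. Choose a site of $\Lambda_r$ in the lower cluster and swap its whole cluster on the torus. This gives

$$\mathbb E\langle A_{r,R}\rangle\le|\Lambda_r|\,\mathbb E\langle A'_{r,R}\rangle,\qquad A'_{r,R}\le\sum_{e\subset\Lambda_r}Y_e.\tag{11}$$

The second bound gives uniform integrability. The counts are local, and they are continuous almost everywhere, since $N_x$ is almost surely not an integer for $g<\infty$ and is always one for $g=\infty$. So (11) also holds in the limit state. There (A) gives $A'_{r,R}\to0$ as $R\to\infty$, and dominated convergence proves (B).

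We can now order the pure states. A *lift* of $\mu^\alpha$ is a Gibbs measure on actual heights, obtained by choosing a representative of $h$ modulo integers with a rule that ignores local changes. Two such rules differ by a tail-measurable integer. A lift, if it exists, is therefore unique up to an integer shift, and it is tail trivial.

**(C)** *For almost every pair $\alpha,\alpha'$, either $\mu^\alpha=\mu^{\alpha'}$, or both states have lifts and there is an integer $k$ such that, for all sites $z$ and all real $v$,*

$$\mu^\alpha(h_z+k>v)\le\mu^{\alpha'}(h_z>v)\le\mu^\alpha(h_z+k+1>v).\tag{12}$$

Draw $h$ from $\mu^\alpha$ and $h'$ from $\mu^{\alpha'}$. Let $k_*$ be the supremum of the levels whose lower clusters are all finite. It ignores local changes of $h$, $h'$ and $U$. By tail triviality and Fubini's theorem, it is almost surely $+\infty$, almost surely $-\infty$, or almost surely finite.

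Suppose $k_*=+\infty$, and form $\tilde P$ from this pair of states. For each integer $i\ge0$, the sets $\{-i-1\le N_z<-i\}$ and $\{i<N_z\le i+1\}$ both have mass one. Swapping the cluster of $z$ maps the first onto the part of the second where that cluster is finite. So the upper clusters are finite too.

Now let $F$ depend on the heights in a finite set containing 0, and swap all 0-clusters that meet this set. This exchanges $F(h)$ with $F(h')$ and preserves $w(N_0)=\max(1-|N_0|,0)$. The integer translates of $w$ sum to one, so

$$\mu^\alpha(F)=\int w(N_0)F(h)\,d\tilde P=\int w(N_0)F(h')\,d\tilde P=\mu^{\alpha'}(F).$$

If $k_*=-\infty$, all upper clusters are finite by (B), and the same argument applies.

Suppose finally that $k_*$ is finite. For typical fixed $(h',U)$, the rule $h\mapsto h+k_*$ defines a lift of $\mu^\alpha$. In the same way $\mu^{\alpha'}$ has a lift. Under the two lifts, $k_*$ is a constant $k$. All lower $k$-clusters are finite, and by (B) so are all upper $(k+1)$-clusters.

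Swapping the lower $k$-cluster of $z$ maps the event $\{h'_z\le v<h_z+k\}$ into $\{h_z+k\le v<h'_z\}$. This is the first inequality in (12). The second follows in the same way at level $k+1$, and (C) is proved.

The ordering limits how much can be gained by choosing among pure states. Let $\varphi_z=\Gamma(f_z\,|\,\mathcal T)$, whose value in the state $\alpha$ is $\varphi^\alpha_z=\mu^\alpha(f_z)$. Note that $|\varphi_z|\le C_0$. Let $\Lambda=\Lambda_n$ and $\Lambda'=\Lambda_{n+1}$, and let $\xi_z$, $z\in\Lambda$, be independent standard Gaussians. We claim that

$$\mathbb E_\xi\ \operatorname*{ess\,sup}_\alpha\ \sum_{z\in\Lambda}\xi_z\varphi^\alpha_z\le8\sqrt{|\Lambda'|}.\tag{13}$$

This is trivial if $\Gamma$ is pure. Otherwise, by (C), almost every state has a lift. Fix a typical $\alpha_0$, and normalize the lift of each $\alpha$ so that (12) holds for the pair $(\alpha_0,\alpha)$ with $k=0$. Define

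$$\delta^\alpha_z=\int\big[\mu^\alpha(h_z>v)-\mu^{\alpha_0}(h_z>v)\big]dv\ \in[0,1].\tag{14}$$

Truncate the heights at $\pm M$ and let $M\to\infty$. The height differences are integrable, so dominated convergence gives $\varphi^\alpha-\varphi^{\alpha_0}=-\Delta\delta^\alpha$.

By (12), $\delta^{\alpha'}-\delta^\alpha$ takes all its values in one interval $[k,k+1]$. It therefore has the same sign at every site. With $t_\alpha=\sum_{z\in\Lambda'}\delta^\alpha_z\in[0,|\Lambda'|]$ and $\|\Delta\|\le8$, we obtain

$$\sum_{z\in\Lambda}(\varphi^\alpha_z-\varphi^{\alpha'}_z)^2\le64\sum_{z\in\Lambda'}(\delta^\alpha_z-\delta^{\alpha'}_z)^2\le64\,|t_\alpha-t_{\alpha'}|.\tag{15}$$

The right side is the variance of the increment of $8W(t_\alpha)$, where $W$ is a Brownian motion. The Sudakov–Fernique inequality says that a centered Gaussian process with smaller increments has a smaller expected maximum. For any finite sample of states this gives the bound $8\sqrt{|\Lambda'|}$. Letting the sample grow proves (13).

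The next step sets (13) against the tilt symmetry. Let $\vartheta=\mathbb E\,\mathrm{Var}_\Gamma(\varphi_0)$, the variance of the mean force between pure states.

**(D)** $\vartheta=0$.

Fix $s>0$. Put $\tau=\sqrt{s/|\Lambda|}$ and $u=\tau\xi/K$ on $\Lambda$, with $u=0$ elsewhere. A subscript $\xi$ on a thermal average refers to $\Gamma^u$. Let $\psi_z=\Gamma^u(f_z\,|\,\mathcal T)$. Since $\varphi_z$ is tail measurable and does not depend on $\xi$, Gaussian integration by parts gives

$$\mathbb E\sum_{z\in\Lambda}\xi_z\langle\varphi_z\rangle_\xi=\tau\sum_{z\in\Lambda}\mathbb E\,\mathrm{Cov}_\xi(\varphi_z,f_z)=\tau\sum_{z\in\Lambda}\mathbb E\,\mathrm{Cov}_\xi(\varphi_z,\psi_z).\tag{16}$$

The left side is at most $8\sqrt{|\Lambda'|}$, by (13) and because $\Gamma^u$ is equivalent to $\Gamma$. By (a) and (c), $\mathbb E\,\mathrm{Var}_\xi(\psi_z)=\vartheta$ and $|\psi_z-\langle\psi_z\rangle_\xi|\le2C_0$. Therefore

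$$\vartheta\le8\sqrt{\frac{|\Lambda'|}{s|\Lambda|}}+\frac{2C_0}{|\Lambda|}\sum_{z\in\Lambda}\mathbb E\langle|\varphi_z-\psi_z|\rangle_\xi.\tag{17}$$

It remains to show that the last term vanishes as $n\to\infty$ at fixed $s$. Let $\varphi^R_z$ and $\psi^R_z$ be the conditional means of $f_z$, in $\Gamma$ and $\Gamma^u$, given the heights outside $\Lambda_R(z)$. Backward martingale convergence gives $\epsilon_R=\mathbb E\langle|\varphi_0^R-\varphi_0|\rangle\to0$. We split $\psi_z-\varphi_z$ into three terms.

(i) By (a) and (c), $\mathbb E\langle|\psi_z-\psi^R_z|\rangle_\xi=\epsilon_R$.

(ii) The two conditional laws differ by a linear term in the energy. Along this perturbation the covariances are bounded by (G). So $|\psi^R_z-\varphi^R_z|\le C_R\,\tau\sum_{y\in\Lambda\cap\Lambda_{R+1}(z)}|\xi_y|$, whose mean tends to zero as $n\to\infty$.

(iii) Let $X=|\Lambda|^{-1}\sum_{z\in\Lambda}|\varphi^R_z-\varphi_z|\le2C_0$. Without the tilt, the event $X>\sqrt{\epsilon_R}$ has averaged probability at most $\sqrt{\epsilon_R}$. With $V=\tau\sum_z\xi_zf_z$, the relative entropy of the tilted law is

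$$\mathbb E\big[\langle V\rangle_\xi-\ln\langle e^V\rangle\big]\le\mathbb E\langle V\rangle_\xi=\tau^2\sum_{z\in\Lambda}\mathbb E\,\mathrm{Var}_\xi(f_z)\le C_1s.$$

Here we used Jensen's inequality, integration by parts and (G). The entropy inequality then bounds the tilted probability of the same event by $(C_1s+\ln2)/\ln(1/\sqrt{\epsilon_R})$. Hence $\mathbb E\langle X\rangle_\xi\to0$ as $R\to\infty$, uniformly in $n$.

Letting $n\to\infty$ and then $R\to\infty$ in (17) gives $\vartheta\le8/\sqrt s$. Since $s$ is arbitrary, (D) follows.

The full static result is now close. By (a), (c) and (D), $\Gamma^u(f_z\,|\,\mathcal T)$ is almost surely the same in all pure states, for every $z$ and every finitely supported rational $u$. This quantity equals $K^{-1}\partial_{u_z}\ln\mu^\alpha(e^{K(u,f)})$. The Laplace transform of $f$, and hence its law, is thus the same in almost all pure states.

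The height differences are in turn determined by $f$. For a lattice direction $e$, let $\eta_x=h_{x+e}-h_x-\langle h_{x+e}-h_x\rangle$. By (a) and (d), this stationary field has a bounded spectral density. So $\eta=\lim_{\varepsilon\to0}(\varepsilon-\Delta)^{-1}(-\Delta\eta)$ in mean square, and $-\Delta\eta$ is the centered gradient of $f$. We conclude that *in almost every limit state $\Gamma$, the height differences are independent of $\mathcal T$.*

To return to finite systems, let $\Pi_R$ denote the conditional expectation given the heights outside $\Lambda_R$. For every bounded local observable $F$,

$$\lim_{R\to\infty}\limsup_{L\to\infty}\ \mathbb E\,\mathrm{Var}(\Pi_RF)=0.\tag{18}$$

Indeed, the variance decreases with $R$. If (18) failed, it would stay above some $c>0$, for every fixed $R$, along one sequence of sizes. The function $\Pi_RF$ is bounded, continuous and local. A limit state of that sequence would therefore have $\mathbb E\,\mathrm{Var}_\Gamma\big(\Gamma(F|\mathcal T)\big)\ge c$, which we have just excluded.

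We turn to the dynamics. Let $P_t$ be its semigroup, which is self-adjoint in $L^2(\mu_L)$, and let $\mathcal E$ be its Dirichlet form. For every $R$ and $\varepsilon>0$ there is an $M$, independent of $L$ and $d$, such that

$$\big\langle(\Phi-\Pi_R\Phi)^2\big\rangle\le M\,\mathcal E(\Phi)+\varepsilon\qquad\text{whenever }|\Phi|\le1.\tag{19}$$

For finite $g$, the conditional law in $\Lambda_R$ is a Gaussian times a factor bounded above and below. Then (19) is its Poincaré inequality, even with $\varepsilon=0$. For $g=\infty$, by (G), a cube of bounded size around $\bar h$ carries all but an arbitrarily small part of the conditional mass. On that cube the weights and the rates of unit height changes are bounded below, which again gives (19).

Let $F$ be a local observable with $|F|\le1$. The spectral theorem gives $\mathcal E(P_tF)\le1/t$. Applying (19) to $\Phi=P_tF$,

$$C_L(F,t)=\mathbb E\,\mathrm{Cov}(\Pi_RF,P_tF)+\mathbb E\langle F\,(1-\Pi_R)P_tF\rangle\le\sqrt{\mathbb E\,\mathrm{Var}(\Pi_RF)}+\sqrt{M/t+\varepsilon}.\tag{20}$$

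Together with (18), this shows that $\lim_{t\to\infty}\limsup_{L\to\infty}C_L(F,t)=0$.

The same limit holds for linear observables. The quantity $\sqrt{C_L(F,t)}$ is a seminorm in $F$, bounded by $\sqrt{\mathbb E\,\mathrm{Var}F}$. By (G), an observable $(u,f)$ with finitely supported $u$ can be truncated with an error that is small uniformly in $L$. A general $j$ can be approximated in the norm $(j,Gj)^{1/2}$ by sources $-\Delta u$, because trigonometric polynomials are dense in the corresponding weighted $L^2$ space. By (8) this controls the error as $L\to\infty$.

Finally, $C_L(F,t)$ is nonincreasing in $t$. It tends to zero for each fixed $L$, because the finite system is irreducible. The convergence is therefore uniform in $L$, and (4) is proved.

By (8), the left side of (5) equals $(j,G_Lj)/K-C_L((j,h),t)$, so (5) follows. Now take $(j,h)=h_x-h_0$. By translation invariance the left side of (5) is at most $4q_L(t)$. Its limit grows as $(T/\pi\kappa)\ln|x|$, and $x$ is arbitrary. This proves (6).

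In a finite system, the FDT identifies the left side of (5) with $T$ times the response, after time $t$, to a small field conjugate to $(j,h)$. Equation (5) thus says that the ordinary FDT regime accounts for the entire static susceptibility, even when $L\to\infty$ is taken first. In the language of Ref. [4], $\mu^*=0$ and $q^*=\infty$. No part of the thermal fluctuations is left for a non-ergodic regime.

To summarize, the equilibrium dynamics of the random-phase sine-Gordon model is ergodic in the thermodynamic limit at every positive temperature, for weak and strong coupling alike. Each local observable relaxes on a time scale that does not grow with the system size, and the mean square displacement has no plateau. The argument makes no use of planarity, and it gives (4) and (5) in higher dimensions as well.

The proof provides no rate of decay, so it does not establish the predicted law $q(t)\propto\ln t$ or the value of the dynamic exponent. It also leaves aside aging after a quench, the super-roughness of the mean profile $\langle h\rangle$, and the possible dependence of the limit state on the sequence of system sizes.
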